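\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\rmat}[1]{\tilde{\mathbf{#1}}}
\newcommand{\ms}[1]{\mathcal{#1}}
\DeclareMathOperator{\rank}{rank}

\title{Small Dense Sets of Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{51E21, 94B05, 15B33, 05D05}
\keywords{Dense set of matrices, blocking set, affine geometry of matrices, MRD code, good random matrix, Sperner capacity}

\begin{document}

\begin{abstract}
A set of $m\times n$ matrices over $\F_q$ is $k$-dense if it induces every linear map from every $k$-dimensional subspace of $\F_q^m$ to $\F_q^n$. Such sets are the blocking sets of an affine matrix geometry, and Yang and Honold asked for their minimum size when $m>n$. It is shown that for every fixed $k$ this size is
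\[
q^{(k-1)n+O(n^{2/3})}\,(q^n+m),
\]
uniformly in $m$, $n$ and $q$. So the size of a maximum-rank-distance code remains nearly sufficient until $m$ is exponential in $n$, and from there on the probabilistic bound is too large by a factor $q^{n-o(n)}$. For $k=1$ the size is determined asymptotically in two limits. It is $(1+o(1))q^n$ for fixed $m$ and $n\ge2$ as $q^n\to\infty$, and it is $(q-1)m+O(\sqrt m)$ for fixed $n$ and $q$. Applications include a version of the Gargano--K\"orner--Vaccaro theorem for linear codes.
\end{abstract}

\maketitle

\section{Introduction}

Write $\F_q$ for the field with $q$ elements. A random $m\times n$ matrix $\rmat A$ over $\F_q$ is called \emph{$k$-good} if
\begin{equation}\label{eq:good}
P\{\mat M\rmat A=\mat K\}=q^{-kn}
\end{equation}
for all $\mat M\in\F_q^{k\times m}$ of rank $k$ and all $\mat K\in\F_q^{k\times n}$. For $k\le\min\{m,n\}$, Yang and Honold \cite{YH} proved that such a matrix takes at least $q^{k\max\{m,n\}}$ values, with equality exactly for the uniform distributions on the maximum-rank-distance (MRD) codes of that size. They also introduced the combinatorial counterpart of \eqref{eq:good}, in which the probabilities need only be positive.

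\begin{definition}
A set $\ms A\subseteq\F_q^{m\times n}$ is \emph{$k$-dense} if $\mat M\ms A=\F_q^{k\times n}$ for every $\mat M\in\F_q^{k\times m}$ of rank $k$. It is \emph{dense} if it is $1$-dense. The minimum size of a $k$-dense subset of $\F_q^{m\times n}$ is denoted by $\mu_k(m,n,q)$.
\end{definition}

The solution sets of the equations $\mat M\mat X=\mat K$ are the $(m-k)$-flats of the right affine geometry of $m\times n$ matrices. A $k$-dense set is therefore a blocking set with respect to these flats. For $n=1$ the geometry is the ordinary affine space, and the theorem of Jamison \cite{Jam} and Brouwer and Schrijver \cite{BS} states that
\begin{equation}\label{eq:jbs}
\mu_1(m,1,q)=1+(q-1)m .
\end{equation}
See \cite{BDGP} for the case $n=1$, $k\ge2$.

For $k\le m\le n$ one has $\mu_k(m,n,q)=q^{kn}$, attained by MRD codes \cite[Sec.~6]{YH}. For $k\le n<m$, the same paper gives the bounds $q^{kn}<\mu_k(m,n,q)<q^{km}$ and the values $\mu_1(3,2,2)=6$ and $\mu_2(3,2,2)=22$. It closes with the problem of determining these numbers exactly or approximately. We know of no later progress for $n\ge2$.

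Two standard constructions suggest an answer. A random set of $O(kmq^{kn}\log q)$ matrices is $k$-dense. Also, if $n$ divides $m$ and the matrices are required to be linear over $\F_{q^n}$, then by \eqref{eq:jbs} the smallest dense set has exactly $1+(q^n-1)m/n$ elements. Both point to a size near the \emph{product} of $m$ and $q^{kn}$.

In this paper we show that the true size is governed by a \emph{sum}. Our main result, Theorem~\ref{th:main}, says that for $m\ge k$
\begin{equation}\label{eq:main}
\mu_k(m,n,q)=q^{(k-1)n+O_k(n^{2/3})}\,(q^n+m),
\end{equation}
where the implied constant depends only on $k$. For every fixed $k$, this solves the problem of Yang and Honold up to a factor $q^{o(n)}$, for all $m$ at once.

For dense sets we remove this factor in two ranges. There are two evident lower bounds: the counting bound $q^n$, and the bound \eqref{eq:jbs} applied to a single column. Each of them turns out to be asymptotically exact:
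\begin{align*}
\mu_1(m,n,q)&=(1+o(1))\,q^n &&\text{for $n\ge2$ and fixed $m$, as $q^n\to\infty$},\\
\mu_1(m,n,q)&=(1+o(1))\,(q-1)m &&\text{for fixed $n$ and $q$, as $m\to\infty$}.
\end{align*}
The first formula shows that the factor $m$ in \eqref{eq:jbs} disappears as soon as there is a second column. The second shows that an additive code in which every nonzero codeword contains all $q^n$ symbols need hardly be longer than one in which every nonzero codeword contains one prescribed nonzero symbol.

The closest earlier work is that of Gargano, K\"orner and Vaccaro \cite{GKV93,GKV94} on qualitative independence and Sperner capacities. They discovered that finitely many conditions on pairs of words can share the same coordinates, with the first and the last place at which two words differ serving different conditions. Their codes are nonlinear. Lemma~\ref{le:overlap} is a linear, multidimensional form of their idea, based on the familiar fact that extreme monomials do not cancel in a product of polynomials. We also use Behrend's pigeonhole argument for lattice points on a sphere \cite{Beh}, and a standard random rank condenser (cf.\ \cite{FG,GRSZ}). The recursion that carries the sharing of coordinates from one vector to $k$ vectors is Lemma~\ref{le:rec}.

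Section~\ref{sec:mrd} collects elementary bounds and constructs dense sets of nearly MRD size. Section~\ref{sec:rows} treats dense sets with many rows, and Section~\ref{sec:k} proves \eqref{eq:main}. Section~\ref{sec:app} gives applications to zero-error capacity and to random matrices. Section~\ref{sec:concl} states what remains open.

Throughout, vectors are rows, and $\mat A\in\F_q^{m\times n}$ is identified with the linear map $\mat u\mapsto\mat u\mat A$. Unlike \cite{YH}, we do not require $k\le n$. If $m<k$, then $\mu_k(m,n,q)=0$. We write $\mu_k(m,n)$ when the field is understood.

\section{Dense Sets of Nearly MRD Size}\label{sec:mrd}

We begin with three simple facts that will be used repeatedly.

\begin{lemma}\label{le:basic}
\begin{enumerate}
\item[(i)] $\mu_k(m,n)$ is nondecreasing in $m$ and in $n$.
\item[(ii)] If $m\ge k$, then $\mu_k(m,n)\ge q^{(k-1)n}\max\{q^n,\,1+(q-1)(m-k+1)\}$.
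\item[(iii)] $\mu_k(m,n)\le 2k(m+n)q^{kn}\ln q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting the last row, or the last column, of every member of a $k$-dense set leaves a $k$-dense set.

(ii) For $k=1$ this follows from the definition, from (i) and from \eqref{eq:jbs}. Let $k\ge2$, let $\ms A$ be $k$-dense and let $\mat v\in\F_q^n$. Take the members of $\ms A$ with first row $\mat v$ and delete that row. The resulting set is $(k-1)$-dense, as one sees by applying the definition to the matrices $\left(\begin{smallmatrix}1&\mat 0\\ \mat 0&\mat M'\end{smallmatrix}\right)$. Hence $\mu_k(m,n)\ge q^n\mu_{k-1}(m-1,n)$, and induction applies.

(iii) Choose $N$ matrices uniformly and independently. The expected number of pairs $(\mat M,\mat K)$ that are missed is less than $q^{k(m+n)}\exp(-Nq^{-kn})$. So $N=\lceil k(m+n)q^{kn}\ln q\rceil$ suffices.
\end{proof}

For $m>n$ the counting bound $q^n$ is never attained \cite{YH}. The next theorem shows that it can still be approached, far beyond the range $m\le n$.

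\begin{theorem}\label{th:small}
Let $m,n\ge2$ and $j=\lceil\log_2m\rceil$. Then
\[
q^n\le\mu_1(m,n,q)\le q^n\bigl(1+9m^2q^{-n/(6j)}\bigr).
\]
In particular, $\mu_1(m,n,q)=(1+o(1))q^n$ as $q^n\to\infty$, provided that $\log_2m\le\frac14\sqrt{\log_2q^n}$.
\end{theorem}

The essential case is that of two columns.

\begin{lemma}\label{le:two}
For every prime power $r$ and every $j\ge1$,
\[
\mu_1(2^j,2,r)\le r^2\bigl(1+2\cdot4^jr^{-1/j}\bigr).
\]
\end{lemma}

\begin{proof}
Identify $\F_r^{2^j}$ with the space of multilinear polynomials $f\in\F_r[X_1,\dots,X_j]$. Let $\gamma$ be a primitive element of $\F_r$, let $b=\lceil r^{1/j}\rceil\le2r^{1/j}$, and put
\[
S_i=\{\gamma^{eb^{i-1}}:0\le e<b\}\qquad(1\le i\le j).
\]
Expanding exponents in base $b$, we can fix for each $a\in\F_r^\times$ a factorization $a=a_1\cdots a_j$ with $a_i\in S_i$. Consider the following linear maps to $\F_r^2$.
\begin{enumerate}
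\item[(a)] For each $a\in\F_r^\times$, the map $f\mapsto f(a_1,\dots,a_j)\,(1,a)$.
\item[(b)] For each $i$, each multilinear monomial $\nu$ in $X_{i+1},\dots,X_j$, and each choice of $s_h\in S_h$ for $h\ne i$, the map
\[
f\mapsto\Bigl(\alpha,\ -\beta\prod_{h\ne i}s_h\Bigr),
\]
where $\alpha X_i+\beta$ is the coefficient of $\nu$ in $f(s_1,\dots,s_{i-1},X_i,\dots,X_j)$.
\item[(c)] The maps $f\mapsto(c,0)$ and $f\mapsto(0,c)$, where $c$ is the coefficient in $f$ of a given monomial.
\end{enumerate}
Let $\ms A$ consist of all scalar multiples of these maps.

To prove that $\ms A$ is dense, fix $f\ne0$ and a one-dimensional subspace of $\F_r^2$. It is enough to find a listed map that sends $f$ to a nonzero vector of this subspace. The maps (c) deal with the two axes, so let the subspace be spanned by $(1,a)$ with $a\ne0$. If $f(a_1,\dots,a_j)\ne0$, we use (a).

Otherwise, let $i\ge1$ be least such that $f(a_1,\dots,a_i,X_{i+1},\dots,X_j)$ is the zero polynomial. Then some monomial $\nu$ in $X_{i+1},\dots,X_j$ has a nonzero coefficient $\alpha X_i+\beta$ in $f(a_1,\dots,a_{i-1},X_i,\dots,X_j)$. This coefficient vanishes at $X_i=a_i$, so $\alpha\ne0$ and $-\beta=\alpha a_i$. The map (b) with $s_h=a_h$ sends $f$ to $\alpha(1,a)$, as required.

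There are $r-1$ maps of type (a) and $2^{j+1}\le4^j$ maps of type (c). The number of type (b) is at most $\sum_i2^{j-i}b^{j-1}\le\frac12\,4^jr^{1-1/j}$. Therefore
\[
|\ms A|\le1+(r-1)\bigl(r-1+\tfrac32\,4^jr^{1-1/j}\bigr)\le r^2+2\cdot4^jr^{2-1/j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
First let $n$ be even and $r=q^{n/2}$. A dense set of $\F_r$-linear maps $\F_r^m\to\F_r^2$ restricts to a dense set of $\F_q$-linear maps $\F_q^m\to\F_r^2\cong\F_q^n$. Since $m\le2^j<2m$, Lemma~\ref{le:two} gives
\begin{equation}\label{eq:even}
\mu_1(m,n,q)\le q^n\bigl(1+8m^2q^{-n/(2j)}\bigr)\qquad(n\text{ even}).
\end{equation}

Now let $n\ge3$ be odd. Write $n=n_0+n_1$, where $|n_0-n_1|=1$ and $n_0$ is even. Both parts are at least $n/3$. Identify $\F_q^n$ with $\F_q^{n_0}\times\F_{q^{n_1}}$, and fix a linear map $\iota\colon\F_q^{n_0}\to\F_{q^{n_1}}$ of maximal rank. Let $\ms A_0\subseteq\F_q^{m\times n_0}$ be a smallest dense set. On any $\mat u\ne\mat0$, the maps
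\[
\mat u\mapsto\bigl(\mat u\mat A,\ e\,\iota(\mat u\mat A)\bigr)\qquad(\mat A\in\ms A_0,\ e\in\F_{q^{n_1}})
\]
take all values outside the subspace $Z=\ker\iota\times\F_{q^{n_1}}$. The values in $Z$ are taken by the maps $\mat u\mapsto u_i\mat z$ with $1\le i\le m$ and $\mat z\in Z$. As $|Z|\le q^{2n/3}$, we obtain
\[
\mu_1(m,n,q)\le q^{n_1}\mu_1(m,n_0,q)+mq^{2n/3}.
\]
The asserted bound follows from \eqref{eq:even}.

For the last statement put $L=\log_2q^n$. Then $m^2\le2^{\sqrt L/2}$, while $L/(6j)\ge(\frac23-o(1))\sqrt L$.
\end{proof}

\begin{remark}
For $m=n+1$ and $2\le k\le n$, a construction in the spirit of linear blocking sets \cite{PP} comes close to the counting bound. There is a linear MRD code in $\F_q^{(n+1)\times n}$ of minimum rank $n-k+2$ and dimension $(n+1)(k-1)$ \cite{Del,Gab}. Let $\ms C$ be a subcode of dimension $(k-1)n+1$. Let $\ms F\subseteq\F_q^{n\times n}$ be a field of order $q^n$ containing the scalar matrices.

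A matrix $\mat M$ of rank $k$ annihilates no nonzero member of $\ms C$. So $\mat M\ms C$ has codimension $n-1$ in $\F_q^{k\times n}$, and it meets $\mat K\ms F$ nontrivially for every $\mat K\ne\mat0$. Hence $\{\mat C\mat F:\mat C\in\ms C,\ \mat F\in\ms F\}$ is $k$-dense, and
\[
\mu_k(n+1,n,q)\le1+\frac{(q^{(k-1)n+1}-1)(q^n-1)}{q-1}\le\frac q{q-1}\,q^{kn}.
\]
For $k=n=q=2$ the middle expression is the exact value $22$ found in \cite{YH}.
\end{remark}

\section{Dense Sets with Many Rows}\label{sec:rows}

We turn to the opposite range, where \eqref{eq:jbs} is the stronger of the two lower bounds.

\begin{theorem}\label{th:large}
\begin{enumerate}
\item[(i)] For fixed $n$ and $q$ we have $\mu_1(m,n,q)=(q-1)m+O(\sqrt m)$.
\item[(ii)] For every $\varepsilon>0$ we have $\mu_1(m,n,q)=(1+o(1))(q-1)m$ as $m\to\infty$, uniformly over all $n$ and $q$ with $m\ge q^{(1+\varepsilon)(n-1)}$.
\end{enumerate}
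\end{theorem}

The mechanism is already visible with two target vectors.

\begin{example}
Let $\mat v_0,\mat v_1\in\F_q^n$ be nonzero. For $\mat u\in\F_q^m\setminus\{\mat0\}$ form the sequence
\[
u_z\mat v_0+u_{z-1}\mat v_1\qquad(1\le z\le m+1),
\]
where $u_0=u_{m+1}=0$. Its first nonzero term is a multiple of $\mat v_0$, and its last nonzero term is a multiple of $\mat v_1$. So $m+1$ linear maps do the work of the $2m$ maps $\mat u\mapsto u_z\mat v_i$.
\end{example}

An interval has only two ends, but a convex polytope can have many vertices. Let $B\subseteq\Z^d$ be finite and $m=m'|B|$. We divide the $m$ coordinates into blocks of size $m'$ indexed by $B$. Accordingly we write $\mat M=(\mat M_b)_{b\in B}$ for $\mat M\in\F_q^{k\times m}$, and we divide the rows of an $m\times n$ matrix into blocks in the same way.

\begin{lemma}\label{le:overlap}
Let $S\subseteq\Z^d$ be a finite set all of whose points are vertices of its convex hull. Let matrices $\mat A_{s,i}\in\F_q^{m'\times n}$ be given for $s\in S$ and $1\le i\le N$. Then there is a set $\ms C\subseteq\F_q^{m\times n}$ with $|\ms C|\le N|B+S|$ that has the following property. For every nonzero $\mat M\in\F_q^{k\times m}$ and every $s\in S$ there is a $b\in B$ such that
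\[
\mat M_b\ne\mat0\qquad\text{and}\qquad\mat M_b\mat A_{s,i}\in\mat M\ms C\quad\text{for all $i$}.
\]
\end{lemma}

\begin{proof}
For $z\in B+S$ and $1\le i\le N$, define $\mat C_{z,i}$ as follows. Its block with index $b$ is $\mat A_{z-b,i}$ if $z-b\in S$, and is zero otherwise. Let $\ms C$ be the set of these matrices. Then
\[
\mat M\mat C_{z,i}=\sum_{\substack{b'\in B,\ s'\in S\\ b'+s'=z}}\mat M_{b'}\mat A_{s',i}.
\]

Given $s$, choose a real linear functional $\theta$ with $\theta(s)<\theta(s')$ for all $s'\in S\setminus\{s\}$. Let $b$ minimize $\theta$ among the indices of the nonzero blocks of $\mat M$. If $\mat M_{b'}\ne\mat0$ and $s'\ne s$, then $\theta(b'+s')>\theta(b+s)$. So for $z=b+s$ only the term with $(b',s')=(b,s)$ can be nonzero, and $\mat M\mat C_{b+s,i}=\mat M_b\mat A_{s,i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
The lower bounds follow from Lemma~\ref{le:basic}(ii).

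Let $D=(q^n-1)/(q-1)<2q^{n-1}$. Fix $d\ge1$, and put $\ell=\lceil D^{1/d}\rceil$ and $W=d\ell^{d+2}$. Let $S\subseteq\Z^{d+1}$ consist of $D$ of the points $(x,\|x\|^2)$ with $x\in\{0,\dots,\ell-1\}^d$. They lie on a paraboloid, so all of them are vertices of their convex hull. With $t=\lceil(m/W)^{1/(d+1)}\rceil$ put
\[
B=\{0,\dots,t\ell-1\}^d\times\{0,\dots,td\ell^2-1\}.
\]
Then $|B|=t^{d+1}W\ge m$ and $|B+S|\le(t+1)^{d+1}W$.

Index the one-dimensional subspaces of $\F_q^n$ by $S$. Apply Lemma~\ref{le:overlap} with $m'=1$ and $N=q-1$, letting $\mat A_{s,1},\dots,\mat A_{s,q-1}$ be the nonzero vectors of the subspace with index $s$. For $\mat u\ne\mat0$, the set $\mat u\ms C$ then contains every nonzero vector of $\F_q^n$. So $\ms C\cup\{\mat0\}$ is dense, and by Lemma~\ref{le:basic}(i),
\[
\mu_1(m,n,q)\le1+(q-1)\bigl(m^{1/(d+1)}+2W^{1/(d+1)}\bigr)^{d+1}.
\]

Taking $d=1$ gives (i). For (ii), take $d>2/\varepsilon$. Then
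\[
W\le d\,2^{d+2}D^{1+2/d}=O_d\bigl(m^{(1+2/d)/(1+\varepsilon)}\bigr)=o(m).\qedhere
\]
\end{proof}

\section{$k$-Dense Sets}\label{sec:k}

We now prove the general result.

\begin{theorem}\label{th:main}
For every $k\ge1$ there is a constant $C_k$ such that, for all $m\ge k$, all $n\ge1$ and all prime powers $q$,
\[
\frac1{2k}\,q^{(k-1)n}(q^n+m)\ \le\ \mu_k(m,n,q)\ \le\ q^{(k-1)n+C_kn^{2/3}}(q^n+m).
\]
\end{theorem}

For $k\ge2$, Lemma~\ref{le:overlap} alone is not enough, because the nonzero block $\mat M_b$ that it isolates may have rank less than $k$. Such a block, however, lets us split $\mat M$ into two matrices of smaller rank that can be handled one after the other. The next lemma does this. It keeps the block notation of Section~\ref{sec:rows}.

\begin{lemma}\label{le:split}
Let $b\in B$ and $1\le j<k$. There is a set $\ms D_{b,j}\subseteq\F_q^{m\times n}$ with
\[
|\ms D_{b,j}|\le\mu_j(m',n)\,\mu_{k-j}(m,n)
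\]
such that $\mat M\ms D_{b,j}=\F_q^{k\times n}$ for every $\mat M\in\F_q^{k\times m}$ with $\rank\mat M=k$ and $\rank\mat M_b=j$.
\end{lemma}

\begin{proof}
Let $\ms X\subseteq\F_q^{m'\times n}$ be a smallest $j$-dense set, and let $\ms Y\subseteq\F_q^{m\times n}$ be a smallest $(k-j)$-dense set. For $\mat X\in\ms X$, let $\widehat{\mat X}$ be the $m\times n$ matrix with $\mat X$ in block $b$ and zeros elsewhere. Put
\[
\ms D_{b,j}=\{\widehat{\mat X}+\mat Y:\mat X\in\ms X,\ \mat Y\in\ms Y\}.
\]

The conclusion is unaffected by invertible row operations on $\mat M$. So we may assume that $\mat M=\binom{\mat M'}{\mat M''}$, where $\mat M'$ has $j$ rows, $\rank\mat M'_b=j$ and $\mat M''_b=\mat0$. Then $\rank\mat M''=k-j$, and
\[
\mat M(\widehat{\mat X}+\mat Y)=\begin{pmatrix}\mat M'_b\mat X+\mat M'\mat Y\\ \mat M''\mat Y\end{pmatrix}.
\]
To obtain $\binom{\mat K'}{\mat K''}$, first choose $\mat Y$ with $\mat M''\mat Y=\mat K''$. Then choose $\mat X$ with $\mat M'_b\mat X=\mat K'-\mat M'\mat Y$.
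\end{proof}

The two lemmas combine into a recursion that trades columns for rows.

\begin{lemma}\label{le:rec}
Let $a,g,m'$ be positive integers with $k\le g\le n$, $kg\le a^2-3a$ and $m'\ge k$. Put $T=q^{a^2}$. Then
\begin{equation}\label{eq:rec}
\mu_k(Tm',n)\le2^aT\,\mu_k(m',n-g+k)+T\sum_{j=1}^{k-1}\mu_j(m',n)\,\mu_{k-j}(Tm',n).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\{0,\dots,q^a-1\}^a$, so that $|B|=T$. The function $\|x\|^2$ takes at most $aq^{2a}\le q^{3a}$ values on $B$. Hence some sphere contains at least $q^{a^2-3a}\ge q^{kg}$ points of $B$. Let $S$ be a set of $q^{kg}$ such points. They are all vertices of their convex hull, and $|B+S|\le2^aT$.

Index the matrices of $\F_q^{k\times g}$ as $\mat K_s$, $s\in S$. Let $\{\mat A_1,\dots,\mat A_N\}\subseteq\F_q^{m'\times(n-g+k)}$ be a smallest $k$-dense set, and put
\[
\mat A_{s,i}=\mat A_i\begin{pmatrix}\mat I_{n-g}&\mat0\\ \mat0&\mat K_s\end{pmatrix}\in\F_q^{m'\times n}.
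\]
Let $\ms C$ be the set given by Lemma~\ref{le:overlap}. Let $\ms A$ be the union of $\ms C$ and all the sets $\ms D_{b,j}$ of Lemma~\ref{le:split}, for $b\in B$ and $1\le j<k$. Its size is at most the right side of \eqref{eq:rec}, so it remains to show that $\ms A$ is $k$-dense.

Let $\mat M$ have rank $k$, and let $\mat K\in\F_q^{k\times n}$. Write $\mat K=(\mat K'\mid\mat K_s)$ with $\mat K'\in\F_q^{k\times(n-g)}$ and $s\in S$. Let $b$ be the index that Lemma~\ref{le:overlap} provides for $\mat M$ and $s$. Then $j=\rank\mat M_b$ is at least $1$.

If $j<k$, then $\mat K\in\mat M\ms D_{b,j}$. If $j=k$, there is an $i$ with $\mat M_b\mat A_i=(\mat K'\mid\mat I_k)$. In that case $\mat K=\mat M_b\mat A_{s,i}\in\mat M\ms C$.
\end{proof}

In the first term of \eqref{eq:rec}, the factor $T$ is almost cancelled by the factor $q^{-k(g-k)}$ gained from having fewer columns. This settles the critical case $m=q^n$.

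\begin{proposition}\label{pr:critical}
For every $k\ge1$ there is a constant $c_k$ such that, for all $n$ and $q$,
\[
\mu_k(q^n,n,q)\le q^{kn+c_kn^{2/3}}.
\]
\end{proposition}

\begin{proof}
We use induction on $k$ and, for fixed $k$, on $n$. Let $c=\max_{1\le j<k}(c_j+c_{k-j})$, with $c=0$ if $k=1$. Put
\[
a=\lceil n^{1/3}\rceil,\qquad g=\lfloor(a^2-3a)/k\rfloor .
\]
There is an $n_*$, depending only on $k$, such that for all $n\ge n_*$
\begin{equation}\label{eq:cond}
g-k\ge\frac{n^{2/3}}{2k},\qquad a^2\le n-k,\qquad 4a+k^2+k+1\le9n^{1/3},\qquad k+1\le n^{2/3}.
\end{equation}
Set $c_k=\max\{n_*+k+3,\ 27k,\ c+5\}$.

If $n<n_*$, then Lemma~\ref{le:basic}(iii) gives $\mu_k(q^n,n)\le q^{kn+n+k+3}$, which is enough.

Let $n\ge n_*$. Put $m'=q^{n-a^2}$ and $n'=n-g+k$. By \eqref{eq:cond} and the inequality $g\le a^2$, the hypotheses of Lemma~\ref{le:rec} hold. Moreover $Tm'=q^n$, $1\le n'<n$ and $m'\le q^{n'}$. We bound the two terms of \eqref{eq:rec}.

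By Lemma~\ref{le:basic}(i) and induction on $n$, the first term is at most $q^E$, where
\[
E=a+a^2+kn'+c_k(n')^{2/3}.
\]
We have $a^2\le kg+k+3a$ and $kn'=kn-kg+k^2$. By concavity and \eqref{eq:cond},
\[
(n')^{2/3}\le n^{2/3}-\tfrac23\,n^{-1/3}(g-k)\le n^{2/3}-\frac{n^{1/3}}{3k}.
\]
Since $c_k\ge27k$, it follows that
\[
E\le kn+4a+k^2+k+c_kn^{2/3}-9n^{1/3}\le kn+c_kn^{2/3}-1.
\]

For the second term we use Lemma~\ref{le:basic}(i), induction on $k$, and $a^2\le4n^{2/3}$. The term is at most
\[
(k-1)\,q^{a^2}q^{kn+cn^{2/3}}\le q^{kn+(c+4)n^{2/3}+k}\le q^{kn+c_kn^{2/3}-1}.
\]
As $q\ge2$, the two terms add up to at most $q^{kn+c_kn^{2/3}}$.
\end{proof}

To pass to larger $m$ we need the following standard fact.

\begin{lemma}\label{le:cond}
Let $m\ge m_0\ge2k+4$. There are matrices $\mat P_1,\dots,\mat P_L\in\F_q^{m\times m_0}$, with $1\le L\le5km/m_0$, such that for every $\mat M\in\F_q^{k\times m}$ of rank $k$ at least half of the products $\mat M\mat P_i$ have rank $k$.
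\end{lemma}

\begin{proof}
Let $L=\lceil4km/m_0\rceil$, and choose the $\mat P_i$ uniformly and independently. For fixed $\mat M$, each product has rank below $k$ with probability less than $q^{k-m_0}$. So more than half of them do with probability less than
\[
2^Lq^{(k-m_0)L/2}\le q^{-m_0L/4}\le q^{-km}.
\]
There are at most $q^{km}$ matrices $\mat M$, and the union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bound follows from Lemma~\ref{le:basic}(ii), since $m\le k(m-k+1)$.

For $m\le q^n$, the upper bound follows from Proposition~\ref{pr:critical} and Lemma~\ref{le:basic}(i).

Suppose that $m>q^n\ge2k+4$. Let $\ms A\subseteq\F_q^{q^n\times n}$ be a smallest $k$-dense set, and apply Lemma~\ref{le:cond} with $m_0=q^n$. Then $\bigcup_i\mat P_i\ms A$ is $k$-dense, so
\[
\mu_k(m,n)\le5km\,q^{(k-1)n+c_kn^{2/3}}.
\]

Finally, if $m>q^n$ and $q^n<2k+4$, then $q$ and $n$ are bounded in terms of $k$. Lemma~\ref{le:basic}(iii) then gives $\mu_k(m,n)=O_k(m)$.

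A factor depending only on $k$ is absorbed by increasing $C_k$.
\end{proof}

\section{Applications}\label{sec:app}

Let $\mathfrak D=\{D_1,\dots,D_t\}$ be a family of nonempty subsets of $\F_q^n\setminus\{\mat0\}$. Call a list $\mat A_1,\dots,\mat A_N\in\F_q^{m\times n}$ a \emph{$\mathfrak D$-code} of dimension $m$ and length $N$ if, for every $\mat u\ne\mat0$, each set $D_h$ contains one of the vectors $\mat u\mat A_i$. Let $R(\mathfrak D)$ be the supremum of $m/N$ over all $\mathfrak D$-codes.

Then $R(\mathfrak D)\log q$ is the Sperner capacity of the family of Cayley digraphs with connection sets $D_h$, when only $\F_q$-linear codes are admitted. Without linearity, the capacity of a family was expressed in terms of its members by Gargano, K\"orner and Vaccaro \cite{GKV94}. Linear codes can fall short of the unrestricted capacity \cite{CFGLS} (see also \cite{GR}), so their theorem does not determine $R(\mathfrak D)$. The linear analogue nevertheless holds.

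\begin{proposition}
$R(\mathfrak D)=\min_hR(\{D_h\})$.
\end{proposition}

\begin{proof}
The left side is clearly at most the right side. Let $0<\rho<\min_hR(\{D_h\})$, and choose for each $h$ a $\{D_h\}$-code with ratio $m/N\ge\rho$. A direct sum of copies of such a code is again a $\{D_h\}$-code with the same ratio. So we may assume that all $t$ codes have the same dimension $m'$. After padding with zero matrices, they also have the same length $N\le m'/\rho$.

Apply Lemma~\ref{le:overlap} to these $t$ lists, with $S=\{(h,h^2):1\le h\le t\}$ and $B=\{1,\dots,\ell\}^2$. The result is a $\mathfrak D$-code of dimension $m'\ell^2$ and length at most $N(\ell+t)(\ell+t^2)$. Letting $\ell\to\infty$ gives $R(\mathfrak D)\ge\rho$.
\end{proof}

Our second application returns to good random matrices. Equation \eqref{eq:good} consists of a lower bound and an upper bound on a probability. When each is relaxed by a factor $q^{o(n)}$, the first needs far fewer matrices than the second.

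\begin{proposition}
Let $m\ge q^n\ge2k+4$.
\begin{enumerate}
\item[(i)] There is a random $m\times n$ matrix $\rmat A$ taking at most $5km\,q^{(k-1)n+c_kn^{2/3}}$ values such that
\[
P\{\mat M\rmat A=\mat K\}\ge\tfrac12\,q^{-kn-c_kn^{2/3}}
\]
for all $\mat M$ of rank $k$ and all $\mat K$.
\item[(ii)] Let $0<\eta<q^{kn}$. If $P\{\mat M\rmat A=\mat0\}\le\eta q^{-kn}$ for all $\mat M$ of rank $k$, then $\rmat A$ takes at least $\lfloor(m-k)/n\rfloor\,q^{kn}/\eta$ values.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $\ms A$ and $\mat P_1,\dots,\mat P_L$ as in the proof of Theorem~\ref{th:main}. Let $\rmat A=\mat P_i\mat A$, where $i$ and $\mat A\in\ms A$ are uniform and independent. With probability at least $\frac12$ the matrix $\mat M\mat P_i$ has rank $k$. In that case at least one $\mat A\in\ms A$ yields $\mat K$.

(ii) Let $t=\lfloor(m-k)/n\rfloor$, and let $N$ be the number of values of $\rmat A$. Any $t$ matrices of size $m\times n$ have a common left kernel of dimension at least $k$. So some $\mat M$ of rank $k$ annihilates the $\min\{t,N\}$ most probable values. This gives $\min\{t/N,1\}\le\eta q^{-kn}<1$, and the claim follows.
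\end{proof}

\section{Conclusion}\label{sec:concl}

For each fixed $k$, the minimum size of a $k$-dense set of $m\times n$ matrices has been determined up to a factor $q^{O(n^{2/3})}$. For $k=1$ it has been determined asymptotically when $m$ is small and when $m$ is large. The error factor is what separates these results from a complete answer.

\begin{problem}
Decide whether the factor $q^{C_kn^{2/3}}$ in Theorem~\ref{th:main} can be replaced by a constant depending only on $k$ and $q$. The first case to consider is $k=1$, $m=q^n$.
\end{problem}

Theorem~\ref{th:main} is informative only when $n$ is large compared with $k$. In particular, it gives no improvement for the classical affine blocking sets, where $n=1$. The recursion of Lemma~\ref{le:rec} never reduces the number of columns below $k$, and we suspect that this reflects a real change of behavior.

\begin{problem}
Is there, for each $n\ge2$, a constant $\delta_n>0$ such that $\mu_n(m,n,q)\ge\delta_n\,m\,q^{n^2}$ for all $m\ge n$ and all $q$?
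\end{problem}

\end{document}
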